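# Simulation of non-Markovian system-environment interaction with subpolynomial effort

Claude

*Autonomous unpublished manuscript*

## Abstract

Transfer tensors propagate an open quantum system with an effort linear in the final time $T$, provided that the memory of the environment can be cut off. We remove the cutoff and lower the effort below every power of $T$. For a harmonic environment whose correlation function is analytic and decays as $t^{-p}$ with $p>2$, we compute the dynamical map to error $\varepsilon$ in $\exp[O(\log^{2/3}(T/\varepsilon))]$ operations, at any coupling strength. The Ohmic case $p=2$ takes polynomial time at every temperature. We also determine the optimal bond dimension $\chi$ of the zero-temperature influence functional. At error $1/T$, $\log\chi$ is of order $\log^{2/3}T$, $\log T$ and $\log^3T$ for super-Ohmic, Ohmic and sub-Ohmic baths, respectively. All results are analytical.

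## 1. Introduction

Quantum dots, colour centres and molecular aggregates can be followed experimentally for times far longer than the periods of the vibrations that surround them. When the coupling to these vibrations is strong, their description calls for numerically exact methods. Examples are hierarchical equations of motion [1], iterative path integrals [2], the chain mapping TEDOPA [3] and matrix product representations of the influence functional [4–6].

Rosenbach, Cerrillo, Huelga, Cao and Plenio [7] reached long times by feeding short TEDOPA trajectories into the transfer tensor method [8]. Their effort is linear in $T$. It rests on discarding the transfer tensors beyond a memory time, and no bound is given on the resulting long-time error. Cygorek, Keeling, Lovett and Gauger [9] later observed sublinear costs for building the influence functional by divide and conquer, with matrix sizes determined numerically.

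The proven costs are higher. Polylogarithmically many damped modes suffice to represent a broad class of baths [10], but their joint state space is large. Vilkoviskiy and Abanin [11] obtained a bond dimension proportional to $T^4/\varepsilon^2$ for the zero-temperature Ohmic bath, and asked whether super-Ohmic baths allow subpolynomial scaling. The best general guarantee known to us is due to Trowbridge [12, Theorem 9]. It gives a running time $\exp[O(\log^3(T/\varepsilon))]$ for piecewise analytic bosonic baths, and polynomial time for gapped baths at zero temperature.

Can the whole memory be retained, with a guaranteed error, at less than linear effort? We show that it can for a class of baths that contains the two super-Ohmic examples of [7] at every temperature. This also answers the question of [11].

Several ingredients are borrowed. We split the memory as in the fast multipole method [13]. Doubling and tree geometries for quantum processes appear in [9, 14]. Bounding operator insertions by unitarity is the idea behind the error estimate of Mascherpa et al. [15], and our sum over subtrees is a Peierls argument [16]. The new elements are a truncation rule that is provably stable at any coupling, an exact doubling recursion for the truncated dynamics, and matching lower bounds.

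Section 2 presents the method and proves its accuracy and cost. Section 3 benchmarks it against the best possible matrix product representation. Section 4 applies it to specific spectral densities.

## 2. The Method

### 2.1 Model and main result

A system of dimension $d$ evolves under the time-independent Hamiltonian $H=H_{\rm sys}+H_{\rm env}+A\otimes B$. Here $A$ is Hermitian with $\|A\|\le1$, and $B$ is linear in the modes of a harmonic bath. The bath starts at inverse temperature $\beta\in(0,\infty]$, uncorrelated with the system. Its correlation function is

$$C(t)=\frac1\pi\int_0^\infty J(\omega)\left[\coth\frac{\beta\omega}2\cos\omega t-i\sin\omega t\right]d\omega .\tag{1}$$

We say that the bath has *memory exponent* $p$ if, for $t>0$,

$$C(t)=\sum_{\nu=1}^q e^{-i\Omega_\nu t}C_\nu(t),\qquad |C_\nu(z)|\le\Lambda(1+|z|)^{-p},\tag{2}$$

where the $\Omega_\nu$ are real, and each $C_\nu$ is holomorphic and obeys the bound in a sector $|\arg z|<\theta<\pi/2$. The coupling strength is contained in $\Lambda$, which is arbitrary. Implied constants depend only on the bath.

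For $T\ge2$ and $0<\varepsilon\le1/2$ put

$$L=\ln\frac{(1+\|H_{\rm sys}\|)T}{\varepsilon},\qquad L_p=\begin{cases}L^{2/3},&p>2,\\ L^{2/3}+\sqrt{L\ln T},&p=2.\end{cases}$$

The input consists of $H_{\rm sys}$, $A$, the $\Omega_\nu$, and the Taylor coefficients of the $C_\nu$ up to order $O(L)$ at $O(L)$ points.

**Theorem 1.** *Let the bath have memory exponent $p\ge2$.*

*(a) A deterministic algorithm computes the dynamical map $\mathcal E(T)$ to error $\varepsilon$ in the diamond norm. It uses $d^6e^{O(L_p)}$ arithmetic operations on numbers of $O(L^2+\log d)$ bits.*

*(b) On the time grid of section 2.2, a matrix product of bond dimension $e^{O(L_p)}$ reproduces the influence functional of every path with relative error at most $\varepsilon/2$.*

### 2.2 The path sum and its insertions

Divide $[0,T]$ into $2^\ell$ steps of length $h$. Take the smallest $\ell$ for which

$$h\le\frac{\varepsilon}{c_0T(1+\|H_{\rm sys}\|)},$$

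where $c_0\ge1$ is a sufficiently large constant. Then $\ell=O(L)$.

In the interaction picture, freeze $A(t)$ at the start of each step. This changes it by at most $2h\|H_{\rm sys}\|$. The Heisenberg-picture bath operator equals the free one plus an integral of the Heisenberg-picture $A$ against the scalar commutator $[B(t),B(t')]$. Any purification $\psi(t)$ of the evolving state therefore satisfies

$$\|B(t)\psi(t)\|\le b_0:=\sqrt{C(0)}+2\int_0^\infty|C(t')|\,dt'.$$

By Duhamel's formula, the frozen dynamics $\mathcal E_h$ obeys

$$\|\mathcal E(T)-\mathcal E_h\|_\diamond\le4hT\|H_{\rm sys}\|b_0\le\varepsilon/2.\tag{3}$$

A path $\sigma$ assigns to step $k$ a pair $(a_k,a_k')$ of eigenvalues of $A$. We write $a(t),a'(t)$ for the corresponding step functions. The Feynman–Vernon formula [17] gives $\mathcal E_h=\sum_\sigma\mathcal W[\sigma]I[\sigma]$, with $I=e^{-\Phi}$ and

$$\Phi=\iint_{t>t'}[a(t)-a'(t)]\left[C(t-t')a(t')-C^*(t-t')a'(t')\right]dt\,dt'.\tag{4}$$

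Here $\mathcal W[\sigma]$ is the time-ordered product of the maps $\rho\mapsto e^{-ihH_{\rm sys}}\Pi_{a_k}\rho\,\Pi_{a'_k}e^{ihH_{\rm sys}}$, and $\Pi_a$ are the spectral projectors of $A$.

For a power series $X$ in the commuting variables $a_k,a_k'$, let $|X|$ be the sum of the absolute values of its coefficients. This norm is complete and satisfies $|XY|\le|X||Y|$. It also bounds the value of $X$ on every path.

**Lemma 1.** $\big\|\sum_\sigma\mathcal W[\sigma]I[\sigma]X[\sigma]\big\|_\diamond\le|X|$.

*Proof.* For a monomial, the sum is the frozen unitary evolution of system and bath, with powers of $A$ inserted on the left and right, followed by the partial trace. Each of these operations has diamond norm at most one. The triangle inequality gives the claim. ∎

It therefore suffices to find an approximation $\tilde I=I(1+\Xi)$ with small $|\Xi|$. The approximate evolution need not be a quantum channel.

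### 2.3 Multipole decomposition of the memory

The *cells* of level $j$ are the intervals $[i\tau_j,(i+1)\tau_j)$, with $\tau_j=2^jh$. Inside $[0,T]$ they form a binary tree whose leaves are the steps. Fix an integer $R>\max(2e^2,e^2/\sin\theta)$. A *block* is a pair of cells of the same level whose indices obey

$$i-i'\ge R,\qquad\lfloor i/2\rfloor-\lfloor i'/2\rfloor<R.$$

Its *span* is the smallest interval containing both cells. The span consists of between $R+1$ and $2R$ cells of that level, which the block is said to *cover*.

For $t>t'$, the difference of the cell indices does not increase with the level and vanishes at the root. So the pair $(t,t')$ lies in exactly one block, unless its step indices differ by less than $R$. These exceptional pairs contribute a part $\Phi_{\rm near}$ of (4) with

$$|\Phi_{\rm near}|\le4C(0)RhT\le\varepsilon/8.\tag{5}$$

For a cell $v$ of centre $t_v$ and length $\tau$, define the *moments*

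$$m_v(f,\Omega,r)=\frac1\tau\int_vf(t)\,e^{-i\Omega(t-t_v)}u^r\,dt,\qquad u=\frac{2(t-t_v)}\tau,$$

where $f\in\{a,a'\}$, $\Omega\in\{\pm\Omega_\nu\}$ and $r\ge0$. Each moment has norm at most one, and we assign it the *degree* $r+1$.

By (2), the integrand of (4) is a sum of $4q$ terms $f(t)e^{-i\Omega(t-t')}K(t-t')f'(t')$, where $f,f'\in\{a,a'\}$ and $K$ obeys the bound in (2). On a block $(v,v')$ with $\Delta=i-i'$, expand

$$K\big(\tau[\Delta+(u-u')/2]\big)=\sum_{r,r'}K_{rr'}u^ru'^{r'}.$$

For complex $|u|,|u'|\le e^2$, the argument stays in the sector and has modulus at least $\tau$. Cauchy's estimate gives $|K_{rr'}|\le\Lambda(1+\tau)^{-p}e^{-2(r+r')}$. The contribution to $\Phi$ is

$$\tau^2e^{-i\Omega\tau\Delta}\sum_{r,r'}K_{rr'}\,m_v(f,\Omega,r)\,m_{v'}(f',-\Omega,r').$$

For each $M\ge0$, collect the terms with $r=M\ge r'$ into one group and those with $r'=M>r$ into another. Each group is a product of two linear forms. We call it a *mode* $\mu$, and it inherits the level and span of its block. Its *weight* is the positive integer

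$$w_\mu=1+M+E_j,\qquad E_j=\left\lfloor\frac12\ln\frac{(1+\tau_j)^p}{\tau_j^2}\right\rfloor\ge0.$$

The coefficients in a group have absolute sum at most $2\Lambda\tau^2(1+\tau)^{-p}e^{-2M}$. Hence

$$\Phi=\Phi_{\rm near}+\sum_\mu X_\mu,\qquad X_\mu=\eta_\mu x_\mu y_\mu,\qquad\eta_\mu=2\Lambda e^{2-2w_\mu}.\tag{6}$$

Here $x_\mu$ and $y_\mu$ are linear combinations of moments of $v$ and $v'$, respectively. These moments have degree at most $w_\mu$, and the coefficients of each combination have absolute sum at most one.

At most $2R^2$ blocks cover a given cell, so at most $Q=16qR^2$ modes with a given $M$ do. For every cell $v$ it follows that

$$\sum_{\mu\text{ covers }v}\eta_\mu(1+e^{w_\mu})\le4e^2\Lambda Q\sum_{M\ge0}e^{-1-M}\le18Q\Lambda=:z_0.\tag{7}$$

### 2.4 Parameters and accuracy

An *occupation* $n$ assigns an integer $n_\mu\ge0$ to each mode, with finitely many nonzero. For a cell $v$ put

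$$W_v=\sum_{\mu\text{ covers }v}w_\mu n_\mu,\qquad S_v=\sum_{u\supseteq v}W_u,$$

where the second sum runs over $v$ and its ancestors. We call $n$ *admissible* if every cell $v$, of any level $j$, satisfies

$$S_v\le\Theta_j:=2R\ln(8/\varepsilon)+\kappa(\ell-j+1),\qquad\kappa=2R(z_0+\ln8).\tag{8}$$

The threshold rises by $\kappa$ with each level towards shorter times. Fast modes thus keep an allowance of their own, however much the slow modes have used. The largest threshold is still only $\Theta_0=O(L)$.

Our approximation is the finite sum

$$\tilde I=\sum_{n\text{ admissible}}\prod_\mu\frac{(-X_\mu)^{n_\mu}}{n_\mu!},\qquad\tilde{\mathcal E}=\sum_\sigma\mathcal W[\sigma]\tilde I[\sigma].\tag{9}$$

**Lemma 2.** $\tilde I=I(1+\Xi)$ *with* $|\Xi|\le\varepsilon/2$.

*Proof.* Put $\pi_\mu(n)=e^{X_\mu}(-X_\mu)^n/n!$. Then

$$\sum_n\pi_\mu(n)=1,\qquad|\pi_\mu(n)|\le e^{\eta_\mu}\eta_\mu^n/n!.$$

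By (6), $\tilde I=Ie^{\Phi_{\rm near}}Z$, where $Z=\sum_{n\text{ admissible}}\prod_\mu\pi_\mu(n_\mu)$. All sums and products converge absolutely because $\sum_\mu\eta_\mu<\infty$.

Call a cell *bad* if it violates (8) and none of its strict ancestors does. Let $F_v$ be the indicator of this event. An occupation is admissible exactly when no cell is bad, and bad cells are never nested. Therefore

$$\mathbf 1_{\rm admissible}=\prod_v(1-F_v)=1+\sum_{\mathcal A}(-1)^{|\mathcal A|}\prod_{v\in\mathcal A}F_v,$$

where $\mathcal A$ runs over nonempty families of disjoint cells. Let $U$ consist of $\mathcal A$ and all its ancestors. This is a rooted subtree, and $\mathcal A$ is its set of leaves.

If all cells of $\mathcal A$ are bad, then

$$\sum_{u\in U}W_u>2R\ln(8/\varepsilon)+\kappa|U|.\tag{10}$$

To see this, build $U$ one branch at a time. The path from the root to the first leaf has weight above $2R\ln(8/\varepsilon)$ plus $\kappa$ times its number of cells. Each further branch leaves a cell $u$ that obeys (8) and ends at a cell $v$ that violates it. Its new cells carry the weight $S_v-S_u$, which exceeds $\kappa$ times their number.

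The product $\prod_{v\in\mathcal A}F_v$ depends only on the set $\mathcal M$ of modes that cover a cell of $U$. Summing over each of the other modes gives exactly one. A mode covers at most $2R$ cells, so (10) implies

$$\prod_{v\in\mathcal A}F_v\le\frac\varepsilon8\,e^{-\kappa|U|/2R}\prod_{\mu\in\mathcal M}e^{w_\mu n_\mu}.$$

By (7), the contribution of $\mathcal A$ to $Z$ thus has norm at most

$$\frac\varepsilon8\,e^{-\kappa|U|/2R}\exp\Big[\sum_{\mu\in\mathcal M}\eta_\mu(1+e^{w_\mu})\Big]\le\frac\varepsilon8\,8^{-|U|}.$$

The number of rooted subtrees with $k$ cells is at most the $k$th Catalan number, hence at most $4^k$. So $|Z-1|\le\varepsilon/8$. With (5),

$$|\Xi|\le e^{\varepsilon/8}(1+\varepsilon/8)-1\le\varepsilon/2.\qquad∎$$

Lemmas 1 and 2, together with (3), give $\|\tilde{\mathcal E}-\mathcal E(T)\|_\diamond\le\varepsilon$.

### 2.5 Size of the memory

Fix a step and consider the modes whose span contains it. We bound the number $D$ of their occupations with total weight at most $\Theta_0$.

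The number $N(w)$ of these modes with weight $w$ is at most $Q$ times the number of levels with $E_j<w$. Such a level has

$$e^{-w}<\tau_j\le T,\qquad\tau_j^{p-2}<e^{2w}.$$

Hence $N(w)=O(w)$ for $p>2$, and $N(w)=O(w+\ln T)$ for $p=2$. For any $b>0$, the generating function of the occupations gives

$$\ln D\le b\Theta_0+\sum_{w\ge1}N(w)\sum_{k\ge1}\frac{e^{-bwk}}k.$$

Use $\sum_we^{-xw}\le x^{-1}$ and $\sum_wwe^{-xw}\le x^{-2}$. The double sum is then $O(b^{-2})$ for $p>2$, and $O(b^{-2}+b^{-1}\ln T)$ for $p=2$. Choosing $b=L^{-1/3}$ or $b=\max(L^{-1/3},\sqrt{\ln T/L})$, respectively, yields

$$\ln D=O(L_p)\tag{11}$$

uniformly in the step. From now on $D$ denotes this uniform bound.

To write (9) as a matrix product, split $x_\mu$ and $y_\mu$ into their single-step contributions and apply the multinomial theorem. For each mode whose span contains two neighbouring steps, the bond between them stores three integers: $n_\mu$, and the numbers of factors $x_\mu$ and $y_\mu$ already placed. The matrix at a step places further factors and checks that the counts equal $n_\mu$ where a span ends. It also checks (8) for that step and its ancestors, which involves only modes whose span contains the step.

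Each of the three lists of integers has weight at most $\Theta_0$. The bond dimension is therefore at most $D^3$, which proves Theorem 1(b).

### 2.6 Transfer tensors that double the time

Contracting this matrix product would take $2^\ell$ steps. We instead construct one tensor per level. Extend the pattern of blocks to the whole time axis, which leaves the bounds (7) and (11) unchanged.

Let $v$ be a cell of level $j$. A mode of level below $j$ is *inner* if its span lies in $v$. It is a *boundary* mode if its span meets $v$ without lying in it. The tensor of $v$ has three indices:

- an integer $0\le S\le\Theta_j$, the value of $S_v$;
- an occupation $\gamma$ of the boundary modes;
- a monomial $P$ in the moments of $v$, of total degree at most $S$.

Let $Y_\gamma$ be the product of those factors $x_\mu^{\gamma_\mu}$ and $y_\mu^{\gamma_\mu}$ whose cell lies in $v$. Define the superoperator

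$$G_j(S,\gamma,P)=\sum_{\sigma\text{ on }v}\mathcal W[\sigma]\,P\,Y_\gamma{\sum_n}'\prod_{\mu\text{ inner}}\frac{(-X_\mu)^{n_\mu}}{n_\mu!}.\tag{12}$$

The primed sum runs over inner occupations for which all strict descendants of $v$ obey (8). This condition is determined by $S$, $\gamma$ and $n$.

Translation by $\tau_j$ preserves the blocks of all lower levels, and moments are defined relative to cell centres. So $G_j$ is the same for all cells of level $j$. At the root, $\tilde{\mathcal E}=G_\ell(0,0,1)$. At level zero, each entry is an explicit scalar times a map $\rho\mapsto e^{-ihH_{\rm sys}}A^k\rho A^{k'}e^{ihH_{\rm sys}}$.

**Size.** The span of a boundary mode contains the first or the last step of $v$. Entries vanish unless $\gamma$ has weight at most $\Theta_0$ at each of these steps, which leaves at most $D^2$ values of $\gamma$. There are at most $4q$ moments of each degree, so the counting of section 2.5 gives $e^{O(\sqrt L)}$ monomials.

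**Recursion.** Let $v_1$ and $v_2$ be the earlier and later halves of $v$. An inner mode of $v$ is either inner to one half or crosses the midpoint. Let $\xi$ be an occupation of the crossing modes. At most $D$ values of $\xi$ contribute. Together, $\gamma$ and $\xi$ determine the boundary occupations $\gamma_1,\gamma_2$ of the halves.

A mode of level $j-1$ that meets $v$ is a boundary mode of $v$, because its span has more than two cells. Thus $\gamma$ fixes $S_i=S+W_{v_i}$. Let $Y'$ be the part of $Y_\gamma$ that comes from these modes. All remaining factors of boundary and crossing modes make up exactly $Y_{\gamma_1}Y_{\gamma_2}$.

On the two halves, $u=(u_1-1)/2$ and $u=(u_2+1)/2$. By the binomial theorem, a moment of $v$ is a combination of moments of the halves of no higher degree, with coefficients of absolute sum at most one. Consequently

$$PY'=\sum_{P_1,P_2}c(P_1,P_2)P_1P_2,\qquad\deg P_i\le S_i,\qquad\sum|c(P_1,P_2)|\le1,$$

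where $P_i$ are monomials in the moments of $v_i$. The path sum in (12) now factorises, and we obtain the exact identity

$$G_j(S,\gamma,P)=\sum_\xi\prod_\mu\frac{(-\eta_\mu)^{\xi_\mu}}{\xi_\mu!}\sum_{P_1,P_2}c(P_1,P_2)\,G_{j-1}(S_2,\gamma_2,P_2)\,G_{j-1}(S_1,\gamma_1,P_1).\tag{13}$$

The right-hand side is read as zero if $S_1$ or $S_2$ exceeds $\Theta_{j-1}$.

**Cost.** Each level has $e^{O(L_p)}$ entries. Each entry is a sum of $e^{O(L_p)}$ products of $d^2\times d^2$ matrices. The coefficients $c(P_1,P_2)$ are found by multiplying $O(L)$ linear forms into an array of size $e^{O(\sqrt L)}$. With $O(L)$ levels, the total is $d^6e^{O(L_p)}$ operations.

**Precision.** Repeat the proof of Lemma 2 for the strict descendants of $v$, with $S$ and $\gamma$ fixed. Since $S\le\Theta_j$, inequality (10) becomes $\sum_{u\in U}W_u>\kappa|U|$. The fixed boundary modes contribute at most $4R\Theta_0$ to its left-hand side, and there are at most $4^{k+1}$ sets $U$ of size $k$. The analogue of $Z$ thus has norm at most $1+4e^{2\Theta_0}$. Lemma 1, applied on $v$, gives $\|G_j(S,\gamma,P)\|_\diamond\le e^{O(L)}$.

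By (7), the coefficients in (13) have absolute sum at most $e^{z_0\ell}$. Rounding errors therefore grow by a factor $e^{O(L)}$ per level and $e^{O(L^2)}$ overall. Hence $O(L^2+\log d)$ bits suffice, which completes the proof of Theorem 1. ∎

## 3. Benchmark

We now compare the construction with the best possible one. Take the spin-boson model, with $A=\sigma_z$, a fixed $H_{\rm sys}$, and

$$J(\omega)=\lambda\omega^se^{-\omega},\qquad\lambda,s>0.\tag{14}$$

Use the grid of section 2.2 with $\varepsilon=1/T$, so that $h$ is of order $T^{-2}$. Let $\chi(T)$ be the smallest bond dimension of a matrix product that reproduces $I$ on every path to additive error $1/T$.

**Theorem 2.** *At zero temperature and for large $T$, $\ln\chi(T)$ is bounded above and below by positive constant multiples of*

$$\ln^{2/3}T\quad(s>1),\qquad\ln T\quad(s=1),\qquad\ln^3T\quad(s<1).$$

*Proof.* **Upper bounds.** Here $C(t)=\frac\lambda\pi\Gamma(s+1)(1+it)^{-s-1}$, so $p=s+1$ and Theorem 1(b) covers $s\ge1$.

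For $s<1$, the expansion of section 2.3 still holds with $\eta_\mu=2\Lambda T^2e^{-2M}$. There are polynomially many blocks, so dropping all $M$ above a large multiple of $\ln T$ changes $\Phi$ by $o(1/T)$. Cap each remaining $n_\mu$ at $T^3$, at a relative error of at most $e^{(1+e)\eta_\mu-T^3}$ per mode. Each step lies in the span of $O(\ln^2T)$ remaining modes, so $\ln\chi=O(\ln^3T)$. This is the order found in [12].

**Reduction to a rank estimate.** Choose a family of paths before $T/2$ and a family after it. The values of a matrix product on their concatenations form a matrix of rank at most $\chi$.

We may use arbitrary paths with values in $[-1,1]$. Working outwards from $T/2$, replace such a path by a $\pm1$ path on the grid, choosing each sign greedily so that the integrated difference stays $O(h)$. Since $C$ is bounded and $C'$ is integrable, integration by parts shows that $\Phi$ changes by $O(hT)=O(1/T)$. The same holds for $I$, because $\mathrm{Re}\,\Phi\ge0$. It remains to exhibit matrices of values of $I$ whose rank stays large under entrywise perturbations of size $O(1/T)$.

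**Independent pulses.** Let $K=2\,\mathrm{Im}\,C$. Writing $1+it=i(t-i)$ gives

$$K(t)=\frac{2\lambda}\pi\int_0^\infty\varrho(u)e^{-ut}du,\qquad\varrho(u)=u^s\sin\Big(u-\frac{\pi(s+1)}2\Big).$$

Put $\alpha=s+2$ if $s$ is an odd integer, and $\alpha=s+1$ otherwise. Then $|\varrho(u)|\le u^{\alpha-1}$. Moreover $\pm\varrho(u)\ge cu^{\alpha-1}$ on some interval $(0,u_0)$, with a fixed sign and $c>0$.

For large $n$ and $t_0\ge n$, let $t_i=t_0e^{i/\sqrt n}$ for $i=1,\dots,n$. Every real vector $z$ satisfies

$$\pm\sum_{i,l}z_iz_lK(t_i+t_l)\ge c'\sum_{i,l}\frac{z_iz_l}{(t_i+t_l)^\alpha}-O(ne^{-u_0t_0})\|z\|^2.\tag{15}$$

The beta integral gives

$$\frac{(t_it_l)^{\alpha/2}}{(t_i+t_l)^\alpha}=\int_{-\infty}^\infty\frac{|\Gamma(\alpha/2+\mathrm i\omega)|^2}{2\pi\Gamma(\alpha)}\,e^{\mathrm i\omega(i-l)/\sqrt n}\,d\omega .$$

In the resulting quadratic form, restrict the integral to $|\omega|\le\pi\sqrt n$. There the density is at least $e^{-O(\sqrt n)}$ by Stirling's formula. Parseval's identity then shows that (15) is at least $t_0^{-\alpha}e^{-O(\sqrt n)}\|z\|^2$.

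Let $b_i$ be the box function of unit integral on $[t_i,t_i+\delta]$, with $\delta=t_0e^{-c_1\sqrt n}$, and put

$$\mathsf M_{il}=\iint b_i(t)\,b_l(t')\,K(t+t')\,dt\,dt'.$$

Since $K'(t)=O(t^{-\alpha-1})$, a large constant $c_1$ makes the boxes disjoint and gives $\|\mathsf M^{-1}\|\le t_0^\alpha e^{O(\sqrt n)}$.

For $\mathbf x,\mathbf y\in[0,1]^n$, take $a=a'=f$ before $T/2$ and $a=-a'=g/2$ after it, where

$$f(T/2-t)=f_0\sum_l(\mathsf M^{-1}\mathbf x)_l\,b_l(t),\qquad g(T/2+t)=g_0\sum_iy_i\,b_i(t).$$

These paths stay in $[-1,1]$ if $g_0\le\delta$ and $f_0\le t_0^{1-\alpha}e^{-c_2\sqrt n}$, for a suitable constant $c_2$. Equation (4) gives

$$I=e^{-\Phi_g}e^{-\mathrm if_0g_0\,\mathbf x\cdot\mathbf y},\qquad\Phi_g=\frac12\iint g(t)\,\mathrm{Re}\,C(t-t')\,g(t')\,dt\,dt'.\tag{16}$$

In each case below, $c>0$ is a sufficiently small constant, so that all pulses fit inside $[0,T]$.

**The case $s>1$.** Take $n=\lfloor c\ln^{2/3}T\rfloor$, $t_0=n$, and $f_0=g_0=e^{-c_3\sqrt n}$ with $c_3$ large. Then $\Phi_g\le C(0)(ng_0)^2=O(1)$. For $\mathbf x,\mathbf y\in\{0,1\}^n$, the matrix (16) is, up to row factors of order one,

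$$\begin{pmatrix}1&1\\1&e^{-\mathrm if_0g_0}\end{pmatrix}^{\otimes n}.$$

Each tensor factor has norm at most $2$ and determinant of modulus at least $2f_0g_0/\pi$. The smallest singular value of (16) is therefore at least $e^{-O(n^{3/2})}$. This exceeds the norm $O(2^n/T)$ of the perturbation, so $\chi\ge2^n$.

**The case $s<1$.** Take $n=\lfloor c\ln^2T\rfloor$, $t_0=\sqrt T$ and $g_0=\delta^{(1+s)/2}/n$. In frequency space,

$$\Phi_g\le\lambda(ng_0)^2\int_0^\infty\omega^s\min\big(1,4/(\omega\delta)^2\big)\,d\omega=O(1).$$

The product $f_0g_0$ can be as large as $T^{(1-s)/4}e^{-O(\sqrt n)}$. We may therefore set $f_0g_0=2\pi N$ with $N=\lfloor T^{(1-s)/8}\rfloor$.

For $\mathbf x,\mathbf y\in\{0,1/N,\dots,1-1/N\}^n$, the matrix (16) is the Fourier matrix of $\mathbb Z_N^n$, up to row factors of order one. All its $N^n$ singular values are of order $N^{n/2}$. By the Eckart–Young theorem, halving its rank requires a perturbation with Frobenius norm of order $N^n$. Ours has Frobenius norm $O(N^n/T)$. Hence $\chi\ge N^n/2$.

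**The case $s=1$.** Here we use $\mathrm{Re}\,C(t)=\frac\lambda\pi(1-t^2)/(1+t^2)^2$. Fix a nonzero smooth function $0\le\varphi\le1$ supported in $[1,2]$. Put $\varphi_i(t)=\varphi(t/r^i)$ for $1\le i\le n=\lfloor c\ln T\rfloor$, and now let

$$\mathsf M_{il}=\iint\varphi_i(t)\,\varphi_l(t')\,\mathrm{Re}\,C(t+t')\,dt\,dt'.$$

For $r\ge4$, the diagonal entries are bounded away from zero uniformly in $r$, and the others are $O(r^{-|i-l|})$. For a large fixed $r$, diagonal dominance makes $\mathsf M^{-1}$ bounded in the maximum norm.

Define $f$ and $g$ as before with $\varphi_i$ in place of $b_i$, with $g_0=1$ and a small constant $f_0$. Take $a=-a'=f/2$ before $T/2$ and $a=-a'=g/2$ after it. Then

$$I=e^{-\Phi_f}e^{-\Phi_g}e^{-f_0\,\mathbf x\cdot\mathbf y}.$$

Both $\Phi_f$ and $\Phi_g$ are $O(n)$. Indeed, their diagonal terms are bounded by a multiple of the scale-invariant integral $\int_0^\infty\omega|\hat\varphi_i|^2d\omega$, and their off-diagonal terms are $O(r^{-|i-l|})$. On $\{0,1\}^n$, the tensor product argument gives a smallest singular value of at least $e^{-O(n)}$. Again $\chi\ge2^n$. ∎

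The lower bound for $s>1$ uses $\mathrm{Re}\,C$ only through boundedness and the integrability of its derivative. It therefore holds at every temperature.

## 4. Applications

### 4.1 Non-Ohmic and structured spectra

For (14) at finite temperature, expanding the hyperbolic cotangent gives

$$C(t)=\frac{\lambda\Gamma(s+1)}\pi\Big[(1+it)^{-s-1}+\sum_{k\ge1}\sum_\pm(1+k\beta\pm it)^{-s-1}\Big].$$

In the sector $|\arg t|<\pi/4$, the modulus $|1+k\beta\pm it|$ is at least a constant times $1+k\beta+|t|$. Comparison with an integral shows that the double sum equals

$$\frac{(1+it)^{-s}+(1-it)^{-s}}{\beta s}+O\big((1+|t|)^{-s-1}\big).\tag{17}$$

Thus (2) holds with $p=s$. For odd integers $s$ the leading terms cancel, and it holds with $p=s+1$.

The spectral densities $\omega^3e^{-\omega/\omega_c}$ and $\omega^5e^{-\omega/\omega_c}$ of [7] therefore have $p=4$ and $p=6$ at every temperature. We take them without the auxiliary hard cutoff used there for TEDOPA. The Ohmic density has $p=2$ at every temperature.

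Condition (2) is preserved under sums, so structure can be added freely. A damped resonance $e^{-i\Omega t-t/t_{\rm d}}$ satisfies it for every $p$. Consider also a band $[\omega_1,\omega_2]$ in the Fourier transform of $C$. Suppose that its profile continues analytically to a triangle below the band and is $O(|\omega-\omega_{1,2}|^{p-1})$ at the corners. Moving the frequency integral to the two lower sides of the triangle gives two terms of the form (2).

### 4.2 Low and finite temperatures

By (17), $\Lambda=O(1+1/\beta)$, so the bounds remain uniform as the temperature goes to zero.

For $1<s<2$ at finite temperature, Theorem 1 does not apply directly. The thermal part of (1), however, is the covariance of a classical Gaussian noise, a fact used for instance in [18]. The influence functional is the zero-temperature one times the average of $\exp[-i\sum_k\zeta_k(a_k-a_k')]$, where $\zeta_k$ is the noise integrated over step $k$.

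Each sample adds the unitary kicks $e^{-i\zeta_kA}$, which leave Lemma 1 valid. We contract the zero-temperature matrix product for $O(\varepsilon^{-2})$ samples and average. For a fixed system, this estimates a bounded observable to error $O(\varepsilon)$, with probability at least $2/3$, in time polynomial in $T/\varepsilon$. Hence every bath (14) with $s\ge1$ can be simulated in polynomial time, at any temperature and coupling.

### 4.3 Absorption spectrum

In the dimer of [7], the two sites couple to separate baths. With the usual coupling through the site projectors, the coupling operators commute. Section 2 then applies in their joint eigenbasis, with one pair of path variables per bath and a correspondingly larger $q$. For a factorised initial state, the dipole correlation function is $\mathrm{tr}[\hat\mu\,\mathcal E(t)(\hat\mu\rho(0))]$. Each of its values is obtained to error $\varepsilon\|\hat\mu\|^2$ at the cost given in Theorem 1.

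### 4.4 Simulation time

For a fixed system and the baths (14), the guarantees compare as follows.

| Bath | Earlier guarantee | This work |
|---|---|---|
| $s>1$ at zero temperature, or $s>2$ at any temperature | $e^{O(L^3)}$ [12] | $e^{O(L^{2/3})}$ |
| $s=1$, zero temperature | bond dimension $O(T^4/\varepsilon^2)$ [11] | $e^{O(L^{2/3}+\sqrt{L\ln T})}$ |
| $s=1$ or $s=2$, finite temperature | $e^{O(L^3)}$ [12] | $e^{O(L^{2/3}+\sqrt{L\ln T})}$ |
| $1<s<2$, finite temperature | $e^{O(L^3)}$ [12] | $e^{O(L)}$, randomised |

The first row is $(T/\varepsilon)^{o(1)}$, asymptotically below the linear effort of [7] for reaching time $T$. The second and third rows are polynomial in $T$ and grow more slowly than every power of $1/\varepsilon$. Their power of $T$ depends on the coupling, and we do not claim that it is smaller than the one in [11].

## 5. Conclusion and Outlook

For baths with memory exponent $p>2$, the dynamical map can be computed with subpolynomial effort and a guaranteed error. No weak coupling, memory cutoff or relaxation of the system is assumed. For super-Ohmic baths the exponent $2/3$ is optimal among matrix product representations of the influence functional. At zero temperature, the Ohmic bath is exactly the boundary between subpolynomial and superpolynomial bond dimension.

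The results are asymptotic. The constant $\kappa$ is large and grows with the coupling, and the method has not been implemented. The lower bounds concern representations of the influence functional, so they do not exclude faster algorithms for a particular system Hamiltonian. For sub-Ohmic baths and for spectra with jumps, we have not improved the running time of [12].

Our sub-Ohmic lower bound uses zero temperature, since thermal noise would dephase the paths in its proof. Whether that noise permits polynomial-time simulation remains open.
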